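\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\title{Large Regular Graphs Are $\ell$-Reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deleting $\ell$ vertices from an $n$-vertex graph in all possible ways yields
its $(n-\ell)$-deck. We prove that for every $\ell$, all sufficiently large
regular graphs are determined by this deck, whatever their degree. When the
degree is fixed, $\ell$ may be linear in $n$.
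\end{abstract}

\section{Introduction}

The \emph{$(n-\ell)$-deck} of an $n$-vertex graph is the multiset of unlabeled
graphs, called \emph{cards}, that arise by deleting $\ell$ vertices. The graph
is \emph{$\ell$-reconstructible} if every graph with the same $(n-\ell)$-deck
is isomorphic to it. The Reconstruction Conjecture~\cite{Kel,Ulam} says that
all graphs with at least three vertices are $1$-reconstructible. Its extension,
known as Kelly's Conjecture, says that for each $\ell$ only finitely many
graphs fail to be $\ell$-reconstructible. See~\cite{KW} for a survey.

Kelly's Conjecture is known for only a few families. Spinoza and
West~\cite{SW} proved it for maximum degree $2$. Groenland, Johnston, Scott,
and Tan~\cite{GJST} proved it for trees, where $6\ell+11$ vertices are now
known to suffice~\cite{KNWZ2}. In both families $\ell$ may be linear in $n$.
N\'ydl~\cite{Nyd} showed that no linear bound holds for all graphs.

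Regular graphs are easily seen to be $1$-reconstructible~\cite{Kel}, and Mohar
asked in 2019 whether they are $2$-reconstructible. Kostochka, Nahvi, West, and
Zirlin~\cite{KNWZ} proved this for $3$-regular graphs. West and Zhu~\cite{WZ}
proved it for strongly regular graphs with at least six vertices and for a
family of weakly distance-regular graphs. Kostochka and West~\cite{KW} showed
that $r$-regular graphs with connectivity $1$ are $(r+1)$-reconstructible. To
our knowledge, Kelly's Conjecture for $r$-regular graphs was open for all
$r\ge3$ and $\ell\ge2$ except $(r,\ell)=(3,2)$. We prove it in all cases, with
a threshold independent of $r$.

\begin{theorem}\label{main}
For every $\ell$ there exists $n_\ell$ such that every regular graph with at
least $n_\ell$ vertices is $\ell$-reconstructible.
\end{theorem}

Thus Mohar's question has a positive answer with at most finitely many
exceptions. Our threshold is very large, and we do not settle the question for
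the graphs below it. For fixed degree we obtain the best possible order of
magnitude for $\ell$.

\begin{theorem}\label{linear}
If $r\ge3$ and $\ell\le r^{-81r^2}n$, then every $r$-regular $n$-vertex graph
is $\ell$-reconstructible.
\end{theorem}

From~\cite{KNWZ} we take the idea of passing repeatedly from one reconstruction
to another through a common card. Instead of following short cycles, we show
that this process creates more labeled graphs than two isomorphism classes can
contain. Comparison with the number of labelings is familiar from M\"uller's
theorem on edge reconstruction~\cite{Mul}. Several of our counts use a halving
argument like that in learning theory~\cite{Lit}.

\section{Preliminaries}

Suppose that $G$ and $H$ are nonisomorphic $n$-vertex graphs with the same
$(n-\ell)$-deck, where $G$ is $r$-regular and $2\le\ell\le n-3$. By Kelly's
counting argument~\cite{Kel}, each graph with at most $n-\ell$ vertices occurs
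equally often as an induced subgraph of $G$ and of $H$. The numbers of edges
and of $2$-edge paths determine $\sum_v(d(v)-r)^2$, so $H$ is also $r$-regular.

Fix an $n$-set $V$. A \emph{copy} is a graph on $V$ isomorphic to $G$ or $H$.
Copies $\Gamma$ and $\Gamma'$ \emph{agree outside} a set $X$ if
$\Gamma-X=\Gamma'-X$ as labeled graphs. Equality of the decks and regularity
give the following.

\begin{observation}\label{alt}
{\rm(a)} For every copy $\Gamma$ and every $\ell$-set $T\subseteq V$, some copy
not isomorphic to $\Gamma$ agrees with $\Gamma$ outside $T$. We call it an
\emph{alternative at $T$}.

{\rm(b)} If two copies agree outside $X$, then each vertex outside $X$ has the
same number of neighbors in $X$ in both, and $X$ spans the same number of edges
in both.
\end{observation}

We need one result on spanning trees.

\begin{theorem}[Bankevich and Karpov~\cite{BK}]\label{leaves}
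A connected graph with at least two vertices, $s$ of which have degree other
than $2$, has a spanning tree with at least $(s-2)/4+2$ leaves.
\end{theorem}

Logarithms have base $2$. We use the chain rule and subadditivity for entropy,
and also Pinsker's inequality: if two distributions give some event
probabilities $\pi$ and $\beta$, then their relative entropy is at least
$2(\pi-\beta)^2$ (see~\cite{CT}).

\section{Graphs of Bounded Degree}

The counting method takes its simplest form when $r$ is fixed.

\begin{proof}[Proof of Theorem~\ref{linear}]
The components of an $r$-regular graph are its connected $r$-regular induced
subgraphs. Since $G\not\cong H$, some component of $G$ therefore has more than
$n-\ell$ vertices. Let $V'$ be its vertex set in a copy $\Gamma$ of $G$. By
Theorem~\ref{leaves}, it has a spanning tree with at least $n/8$ leaves.
Greedily choose a set $X$ of at least $n/(9r^2)$ leaves with pairwise distance
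at least $3$ in $\Gamma$.

By Observation~\ref{alt}(b), in any copy agreeing with $\Gamma$ outside $X$,
the neighborhoods of the vertices of $X$ partition $N_\Gamma(X)$ into $r$-sets.
An isomorphism from the copy to $G$ or $H$ restricts to an embedding of the
connected graph $\Gamma[V'-X]$. This embedding determines the partition: two
vertices share a part when their images have a common neighbor outside the
image of $V'-X$. Hence at most $2nr^n\le r^{2n}$ partitions occur.

Let $K=r^{40r^2}$. We repeatedly change $\Gamma$ and shrink a set $R$,
initially $X$, as long as $|R|\ge|X|/2$. Let $\cP$ be the set of partitions
given by copies that agree with the current $\Gamma$ outside $R$. Given such a
partition, join $x,y\in R$ when some part meets both $N_\Gamma(x)$ and
$N_\Gamma(y)$. The vertex sets of the nontrivial components so formed are the
\emph{clusters} of the partition. A set $J$ is \emph{frequent} if it is a
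cluster of more than $K^{-|J|}|\cP|$ members of $\cP$. There are at most
$K^j|R|$ frequent $j$-sets.

Select the vertices of $R$ independently with probability $\theta=2\ell/|R|$.
The bound on $\ell$ gives $\theta\le1/(4K^2)$. In expectation, we select
$2\ell$ vertices and at most
$|R|\sum_{j\ge2}(K\theta)^j\le4\ell K^2\theta\le\ell$ frequent sets. Deleting a
vertex from each selected frequent set shows that some $\ell$-set
$T\subseteq R$ has no frequent subset.

An alternative at $T$ gives a different partition, since it is not isomorphic
to $\Gamma$. This partition has a cluster $J\subseteq T$. Replace $\Gamma$ with
the alternative, and delete from $R$ the $|J|$ vertices whose new neighborhoods
cover the old neighborhood of $J$. Every partition remaining in $\cP$ contains
these parts, so it had $J$ as a cluster. Hence $|\cP|$ is divided by at least
$K^{|J|}$. At the end $\cP$ is nonempty, although its size has been divided by
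at least $K^{|X|/2}>r^{2n}$. This is a contradiction.
\end{proof}

\section{Traces and Moves}

We now turn to Theorem~\ref{main}. Fix $\ell$, choose $\xi>0$ sufficiently
small in terms of $\ell$, and let $n$ be sufficiently large in terms of both.
Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\ell$. The
notation $o(\cdot)$ refers to $n\to\infty$ with $\ell$ and $\xi$ fixed. No
estimate depends on $r$.

The \emph{trace} of a vertex $x$ on a set $Z$ is the incidence vector of
$N(x)\cap Z$ in $\QQ^Z$. In this section we fix disjoint sets $Z,X\subseteq V$
and consider only copies agreeing with a given copy $\Gamma$ outside $X$. The
\emph{profile} of such a copy is the multiset of traces on $Z$ of the vertices
of $X$. Let
\[
\nu(X)=2\binom n{|X|}|\Aut(\Gamma-X)|.
\]

A \emph{position} is a triple $(\Gamma,R,\Lambda)$, where $\Gamma$ is a copy,
$R\subseteq X$, and $\Lambda$ is a subspace of $\QQ^Z$. The \emph{value} of a
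vertex is its trace modulo $\Lambda$. The \emph{family} $\cF$ of the position
consists of the copies that agree with $\Gamma$ outside $R$ and give each
vertex the same value as $\Gamma$ does. Partition $R$ by value and $X-R$ by
trace, and call the parts \emph{blocks}.

\begin{lemma}\label{count}
There are at most $\min\{\nu(X),2n^{|Z|}\}$ profiles. The family of a position
satisfies $|\cF|\le2^{|X|}\nu(X)\prod_B|B|!$, where $B$ ranges over the blocks.
\end{lemma}
\begin{proof}
For each copy choose an isomorphism onto $G$ or $H$. There are at most $\nu(X)$
possibilities for the target together with the restriction to $V-X$, and at
most $2n^{|Z|}$ for the target together with the restriction to $Z$. Either
determines the multiset of all traces. Since the traces outside $X$ are fixed,
it determines the profile.

To specify a member of $\cF$, choose the target, the restriction to $V-X$, and
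the image of $R$. This determines the image of each block, and it remains to
choose a bijection on each block.
\end{proof}

Note that $\prod_B|B|!\le\mu^{|X|}n^{k}$ if deleting $k$ vertices leaves all
blocks with size at most $\mu$.

An $\ell$-set $T\subseteq R$ is \emph{hidden} if every member of $\cF$ agrees
outside $T$ with another member of $\cF$. A \emph{move} consists of a copy
$\Gamma'$ agreeing with $\Gamma$ outside $R$ and an \emph{active set}
$J\subseteq R$, with $2\le|J|\le\ell$, such that
\begin{itemize}
\item the vertices of $R-J$ have the same values in $\Gamma'$ as in $\Gamma$;
\item the values on $J$ in $\Gamma'$ (the \emph{new values}) have the same sum
as the values on $J$ in $\Gamma$ (the \emph{old values});
\item no new value equals an old value.
\end{itemize}
\emph{Making} the move leads to the position $(\Gamma',R-J,\Lambda)$. A profile
is \emph{available} if it belongs to a copy agreeing with $\Gamma$ outside $R$.

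\begin{lemma}\label{move}
{\rm(a)} Every $\ell$-subset of $R$ that is not hidden contains the active set
of a move.

{\rm(b)} Making a move creates no new available profile. If the moves from a
position have at least $K|X|$ distinct new values in total, then making one of
them divides the number of available profiles by at least $K$.
\end{lemma}
\begin{proof}
(a) Suppose that $F\in\cF$ agrees outside $T$ with no other member of $\cF$.
Among the alternatives to $F$ at $T$, choose $\Gamma'$ to minimize the set $J$
of vertices whose values change. Since $\Gamma'\notin\cF$, the set $J$ is
nonempty. No new value equals an old value, since otherwise exchanging two
labels in $T$ would shrink $J$. The sums agree by Observation~\ref{alt}(b),
which also forces $|J|\ge2$.

(b) The first claim is immediate. A profile contains at most $|X|$ values, so
some new value $y$ occurs in at most a $1/K$ fraction of the available
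profiles. After a move producing $y$, it occurs in all that remain.
\end{proof}

The next lemma limits the number of hidden sets. By a \emph{grouping} we mean a
collection of disjoint vertex sets of equal size, called \emph{groups}. An
$\ell$-set is \emph{internal} if it lies in a group.

\begin{lemma}\label{hidden}
There is a constant $\kappa\in(0,1)$, depending only on $\ell$, with the
following property. If a grouping covers $m$ vertices by groups of sufficiently
large size $g$, and at least a quarter of its internal sets are hidden, then
$\log|\cF|\ge\kappa m\log g$.
\end{lemma}
\begin{proof}
Let $q=2\ell$ and $k=\lfloor\frac12\log_qg\rfloor$. Give each vertex of $V$ an
independent uniformly random word in $[q]^k$. Order $V$ lexicographically by
these words, breaking ties in a fixed way. Give the $i$th vertex weight
$2^{2^i}$, and give a pair $uv$ the product $w(uv)$ of its two weights. The
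weights of pairs are distinct powers of $2$, and pairs compare first by their
later vertex and then by their earlier vertex. Let $F$ be the member of $\cF$
with largest total edge weight. We show that $F$ has entropy $\Omega(mk)$.

For each member of $\cF$ and each hidden set $T$, fix in advance another member
agreeing with it outside $T$. Let $\Delta_T$ be the function on pairs obtained
by subtracting the edge indicator of $F$ from that of its partner. Every pair
in the support of $\Delta_T$ meets $T$, and $\Delta_T$ equals $-1$ on the
heaviest such pair. By Observation~\ref{alt}(b),
\begin{equation}\label{zero}
\sum_{x\in T}\Delta_T(xz)=0\quad\hbox{for }z\notin T,
\qquad\sum_{xy\subseteq T}\Delta_T(xy)=0.
\end{equation}

Independently, put a random auxiliary order on each group. For $j\in[k]$,
partition each group according to the first $j-1$ letters. Cut each part into
$\ell$-sets following the auxiliary order, discarding fewer than $\ell$
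vertices. A group has at most $\sqrt g$ parts, so we obtain at least
$m/(2\ell)$ disjoint $\ell$-sets. Let $\cT_j$ consist of the hidden ones. All
internal sets are equally likely to be obtained, so $\EE|\cT_j|\ge m/(8\ell)$.

Let $\beta=q^{-\ell}$ and $\varepsilon=\beta/4$. Form $A\subseteq V$ by
selecting vertices with probability $\varepsilon$, independently of everything
else. Let $I_j$ record $A$, the auxiliary orders, the words outside $A$, and
the first $j-1$ letters of the words on $A$. Note that $I_j$ determines
$\cT_j$.

Consider $T\in\cT_j$ with $T\subseteq A$. We claim that from $F$ and $I_j$ one
can compute $f_T\in[q]^T$ such that
\begin{equation}\label{forbid}
\parbox{0.82\textwidth}{if the $j$th letters on $T$ form $f_T$, then the
heaviest pair in the support of $\Delta_T$ meets $A-T$.}
\end{equation}
Obtain $\Delta'$ from $\Delta_T$ by setting it to $0$ on pairs meeting $A-T$.
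If $\Delta'=0$, then any $f_T$ works. Otherwise, for $x\in T$ let $z_x$ be the
last vertex outside $A$ with $\Delta'(xz_x)\ne0$, when there is one. Choose
$\ell$ letters, none of which is the $j$th letter of any $z_x$. A bijective
assignment of these letters to $T$ determines the relative order of $T$ and the
vertices $z_x$. It therefore determines the heaviest pair in the support of
$\Delta'$, and with it the sign of the nonzero sum $\sum\Delta'(uv)w(uv)$.
By~\eqref{zero}, this sum averages to $0$ when the vertices of $T$ are permuted
among their places in an order. Hence some assignment $f_T$ makes $\Delta'$
positive on its heaviest pair, which gives~\eqref{forbid}.

Let $\pi_T$ be the probability, given $F$ and $I_j$, that the $j$th letters on
$T$ form $f_T$. The heaviest pair in the support of $\Delta_T$ does not depend
on $A$ and has at most one vertex outside $T$. With sums taken over $T\in\cT_j$
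such that $T\subseteq A$, we obtain
\[
\EE\sum_T1=\varepsilon^\ell\,\EE|\cT_j|,\qquad
\EE\sum_T\pi_T\le\varepsilon^{\ell+1}\,\EE|\cT_j|.
\]
Given $I_j$, the $j$th letters on $A$ are independent and uniform. By
subadditivity and Pinsker's inequality, their mutual information with $F$,
given $I_j$, is at least
\[
\EE\sum_T2(\beta-\pi_T)^2\ge\EE\sum_T(2\beta^2-4\beta\pi_T)
\ge\beta^2\varepsilon^\ell\,\EE|\cT_j|.
\]
By the chain rule, the sum of these mutual informations over $j$ is at most the
entropy of $F$. Thus $\log|\cF|\ge k\beta^2\varepsilon^\ell m/(8\ell)$.
\end{proof}

When $Z$ is small, we can reach a position where few new values are possible.

\begin{lemma}\label{few}
Let $h=\lceil1+|Z|\log n\rceil$. Given a position $(\Gamma,R,0)$ with
$|R|\ge4\ell h$, there is a position $(\Gamma^*,R^*,0)$, with $R^*\subseteq R$
and $|R^*|\ge|R|/2$, whose moves have only $O(h)$ distinct new values in total.
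At most $\ell h$ vertices have different traces in $\Gamma$ and $\Gamma^*$, and
none of them lies in $R^*$.
\end{lemma}
\begin{proof}
Let $m=|R|$. Call a vector \emph{common} if it is the trace in $\Gamma$ of more
than $m/(4h)$ vertices of $R$. At most $4h$ vectors are common. Call a profile
\emph{near} if it arises from that of $\Gamma$ by replacing at most $\ell(h+1)$
entries. Initially let $\cP$ be the set of near profiles, so $|\cP|\le2^h$ by
Lemma~\ref{count}.

Suppose that some move has a new value $y$ that is not common, and at most half
the members of $\cP$ contain $y$ more often than the current profile does. Keep
only those members, make the move, and also delete from $R$ all vertices with
trace $y$. The set $\cP$ still contains every available near profile. Repeat
this step as long as possible. After $h+1$ steps $\cP$ would be empty and yet
contain the current profile, so there are at most $h$ steps. They delete at
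most $h(\ell+m/(4h))\le m/2$ vertices from $R$.

At the end, each new value that is not common occurs more often than in the
current profile in more than half the members of $\cP$. Each member differs
from the current profile in at most $2\ell(h+1)$ entries. Hence there are at
most $4\ell(h+1)$ such values.
\end{proof}

\section{Configurations of Distinct Traces}

Here we forbid a large set whose vertices are nearly distinguished by their
traces on a much smaller set. We begin with two lemmas on sums in a rational
vector space. The first uses the box argument of Erd\H os~\cite{Erd}.

\begin{lemma}\label{box}
Let $E$ be a linearly independent set, let $|Y|\le2n$, and let $2\le j\le\ell$.
Let $\cB\subseteq Y^j$ have at least $\rho(2n)^j$ members, where
$n(\rho/2)^{2^\ell}\ge1$. Suppose that each tuple in $\cB$ has the same sum as
a $j$-subset of $E$ containing none of its entries. Then there are vectors
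$\delta\ne0$ and $y_2,\dots,y_j$ and a set $Y_1\subseteq E+\delta$ with
$|Y_1|\ge2n(\rho/2)^{2^\ell}$ such that $(y,y_2,\dots,y_j)\in\cB$ for all
$y\in Y_1$.
\end{lemma}
\begin{proof}
View $Y$ as a subset of a set of size $2n$. By the Cauchy--Schwarz inequality,
a set of tuples with density $\rho'\ge1/n$ has two distinct last entries whose
common prefixes have density at least $\rho'^2-\rho'/(2n)\ge\rho'^2/2$.
Applying this $j-1$ times gives a set $Y_1$ of the stated size and pairs
$y_i\ne y_i'$ with
$Y_1\times\{y_2,y_2'\}\times\dots\times\{y_j,y_j'\}\subseteq\cB$.

By independence, each tuple in this box determines its $j$-subset of $E$. Fix
$y_1\in Y_1$, and let $J$ be the subset for $(y_1,\dots,y_j)$. Changing one
entry removes a nonempty subset from $J$ and adds equally many other elements.
When two entries are changed, their effects on the incidence vector of $J$ add,
so they remove disjoint subsets. Since there are $j$ entries and $|J|=j$, each
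change removes exactly one element, and all changes of the first entry remove
the same element $e$. Thus $y-y_1+e\in E$ for all $y\in Y_1$. Take
$\delta=y_1-e$, which is nonzero because $y_1\notin J$.
\end{proof}

\begin{lemma}\label{sums}
Let $Q$ and $Y$ be sets of at most $n$ vectors, where $Q$ is a union of
$O(|Q|/d)$ linearly independent sets. If $j\le\ell$ and $\Omega(|Q|^j)$ tuples
in $Q^j$ have the same sum as a tuple in $Y^j$, then
$|Q|=O\bigl(|Y|^j((\log n)/d)^{j-1}\bigr)$.
\end{lemma}
\begin{proof}
We use the standard fact that $s$ points of an integer lattice span at most
$s\log s$ unit edges. It follows by induction: a coordinate hyperplane splits
the points into nonempty sets of sizes $s_1\le s_2$, and at most $s_1$ edges
cross it.

Let the given tuples have density at least $j\rho$, where $\rho=\Omega(1)$. Let
$\Sigma_j$ be the set of sums of tuples in $Y^j$. For $k=j,\dots,2$, let
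$\Sigma_{k-1}$ consist of the vectors $v$ with $v+a\in\Sigma_k$ for at least
$\rho|Q|$ elements $a\in Q$. For independent uniform $a_1,\dots,a_j\in Q$,
\[
\Pr(a_1+\dots+a_k\in\Sigma_k)\le\Pr(a_1+\dots+a_{k-1}\in\Sigma_{k-1})+\rho.
\]
Hence $|\Sigma_1|\ge\rho|Q|$.

Count the pairs $(v,a)\in\Sigma_{k-1}\times Q$ with $v+a\in\Sigma_k$. There are
at least $\rho|Q||\Sigma_{k-1}|$ and at most $|Q||\Sigma_k|$, so
$|\Sigma_{k-1}|=O(|\Sigma_k|)$. Apply the fact above to
$\Sigma_{k-1}\cup\Sigma_k$ in each coset of the lattice generated by one
independent subset of $Q$. This shows that the subset contributes
$O(|\Sigma_k|\log n)$ pairs. Therefore
$|\Sigma_{k-1}|=O(|\Sigma_k|(\log n)/d)$, and the claim follows from
$|\Sigma_j|\le|Y|^j$.
\end{proof}

\begin{lemma}\label{distinct}
No copy has disjoint sets $Z_0$ and $X_0$ such that, with $m=|X_0|$,
\begin{itemize}
\item[\rm(i)] $m\ge n^{1-\xi}$ and $|Z_0|\le mn^{-\xi^5}$;
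\item[\rm(ii)] no trace on $Z_0$ occurs more than $n^\xi$ times in $X_0$;
\item[\rm(iii)] $\log\nu(X)\le\xi^{3/4}m\log n$ for every $X\subseteq X_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $\Gamma$ is such a copy. Let $\sigma=\sqrt\xi$,
$\beta_i=\xi^5(1+1/\ell)^i$, and $d_i=\lceil mn^{-\beta_i}\rceil$. Let $I$ be
the first index with $\beta_I\ge\sigma$. Then $I=O(\log(1/\xi))$ and
$\beta_I<2\sigma$.

For $i=1,\dots,I$ in turn, remove from $X_0$ groups of $d_i$ vertices with
linearly independent traces for as long as possible. These groups form
\emph{layer} $i$, and the vertices left at the end form layer $I+1$. The traces
in layer $i$ have rank at most $d_{i-1}$. Let $X$ be a largest layer, say layer
$i$. Since $|X|\ge m/(I+1)$,
\begin{equation}\label{nu}
\log\nu(X)\le\xi^{2/3}|X|\log n.
\end{equation}
Choose $Z\subseteq Z_0$ with $|Z|\le d_{i-1}$ such that restriction to $Z$ is
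injective on the span of the traces of $X$. From now on traces are taken on
$Z$. The number $h$ in Lemma~\ref{few} is $O(d_{i-1}\log n)$, which is $o(m)$.

\medskip\noindent
\emph{Case 1: $i=I+1$.}
Apply Lemma~\ref{few} with $R=X$, and let $Y$ be the set of new values at the
resulting position. By splitting repeatedly along coordinates, partition
$\{0,1\}^Z$ into $O(h)$ subcubes, each containing at most one point of $Y$. If
the old values of a move lay in one subcube, then equality of the sums would
put the new values there too. The new values would then all equal one
$0,1$-vector, and hence so would the old values, which is impossible. By
Lemma~\ref{move}(a), every $\ell$-subset of $R^*$ with traces in one subcube is
hidden.

Let $g=\lfloor n^{\sigma/2}\rfloor$. Since $hg=o(m)$, we can cover at least
$|X|/3$ vertices of $R^*$ by groups of size $g$, each with traces in one
subcube. Lemma~\ref{hidden} gives $\log|\cF|=\Omega(\xi^{1/2}|X|\log n)$. On
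the other hand, (ii), \eqref{nu}, and Lemma~\ref{count} give
$\log|\cF|\le2\xi^{2/3}|X|\log n$, a contradiction.

\medskip\noindent
\emph{Case 2: $i\le I$.}
Now $X$ is a union of groups of size $d=d_i\ge n^{1-3\sigma}$, each having
independent traces. We call these traces \emph{original}. We first pass to a
copy in which $\Omega(|X|)$ vertices have distinct traces. Let
$\rho=n^{-4\ell\sigma}$ and $\mu=\rho^{-2^{\ell+1}}=n^{O(\sigma)}$.

We maintain a position $(\Gamma,R,\Lambda)$ and a list $Q$ of vertices of
$X-R$. Initially $R=X$, $\Lambda=0$, and $Q$ is empty. Cut $Q$ into consecutive
\emph{runs} of length $\lfloor d/(16\ell)\rfloor$, and let $W$ be the span of
$\Lambda$ and the traces in the unfinished run. A value is \emph{heavy} if it
is represented by a trace occurring at least $\mu$ times in $X-R$. Let $\Psi$
be the number of cosets of $\Lambda$ containing an original trace or the trace
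of a vertex of $Q$. Until $|Q|=\lfloor|X|/(8\ell^2)\rfloor$, we take steps of
the following types.
\begin{itemize}
\item[(A)] Make a move that at least halves the number of available profiles.
\item[(B)] Make a move with no heavy new value, in which some new value is
neither in $W/\Lambda$ nor the value of a vertex of $Q$. Append to $Q$ a vertex
of the active set receiving that value.
\item[(C)] Enlarge $\Lambda$ by one dimension so that $\Psi$ drops by at least
$2n/\mu$.
\end{itemize}

There are at most $h$ steps of type (A). There are at most $\mu$ of type (C),
since $\Psi\le n$ initially and only type (B) can increase it, by $1$. Thus we
always have $|X-R|\le|X|/(4\ell)$ and $\dim W\le d/(8\ell)$. Each vertex of $R$
keeps its original trace modulo $\Lambda$, and a coset of $\Lambda$ contains at
most $\mu+1$ original traces from each group. Hence blocks in $R$ have size at
most $(\mu+1)n/d\le\mu^2$. Apart from the at most $\ell h$ vertices removed by
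steps of type (A), blocks in $X-R$ have size at most $\mu+\ell$. By~\eqref{nu}
and Lemma~\ref{count},
\begin{equation}\label{smallF}
\log|\cF|=O(\sigma|X|\log n).
\end{equation}

We show that some step is always possible. Let $Y$ be the set of new values of
all moves. By Lemma~\ref{move}(b), a step of type (A) is possible unless
$|Y|\le2n$, so assume this bound. By~\eqref{smallF} and Lemma~\ref{hidden},
fewer than a quarter of the internal sets are hidden. At most a quarter meet
$X-R$. Hence in some group at least half the $\ell$-sets contain active sets.
Discard at most $\dim W$ vertices of this group so that the remaining original
traces are independent modulo $W$. Let $E$ be the set of these traces modulo
$\Lambda$. At most an eighth of the $\ell$-sets are lost, so for some $j$ there
remain $\Omega(d^j)$ active sets of size $j$.

For each of them choose a move and list its new values as a tuple in $Y^j$.
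These tuples are distinct, since their sums are. At most $n/\mu$ values are
heavy, so at most $\ell(2n)^j/\mu=o(d^j)$ tuples have a heavy entry. More than
$\rho(2n)^j$ tuples remain. Applied to them, Lemma~\ref{box} gives $\delta\ne0$
and $Y_1\subseteq E+\delta$ with $|Y_1|\ge2n/\mu+1$. Each element of $Y_1$ is a
new value of a move with no heavy new value, and at most one lies in
$W/\Lambda$. If no step of type (B) is possible, then all the others are values
of vertices of $Q$. Adding a representative of $\delta$ to $\Lambda$ identifies
each such $y$ with $y-\delta\in E$. The pairs $\{y,y-\delta\}$ are the edges of
a forest, so this is a step of type (C).

The process therefore ends with $|Q|=\Omega(|X|)$. The traces of $Q$ are
distinct, and those in each run are independent. Apply Lemma~\ref{few} to the
position $(\Gamma,Q,0)$. After deleting $2\ell h$ vertices, all blocks of the
resulting position have size at most $2\mu^2$, so~\eqref{smallF} still holds.
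By Lemma~\ref{hidden}, with $R^*$ as the only group, most $\ell$-subsets of
$R^*$ contain active sets. For some $j\le\ell$ there are thus $\Omega(|Q|^j)$
active $j$-sets, with only $O(h)$ new values in total. Lemma~\ref{sums} now
yields
\[
|Q|\le d_{i-1}\Bigl(\frac{d_{i-1}}{d_i}\Bigr)^{\ell-1}(\log n)^{O(1)}
\le mn^{-\beta_{i-1}/\ell}(\log n)^{O(1)}=o(m).
\]
This contradicts $|Q|=\Omega(m/(I+1))$.
\end{proof}

\section{Configurations of Large Classes}

We now sort the vertices into classes by their traces on a small set. On the
large classes, a copy is described by the classes and a sparse graph $D$ of
corrections. We show that $D$ can branch only to an extent proportional to the
number of vertices in small classes. We then prove that this number can be
neither large nor small. Let $\lambda=n^{\xi^4}$, and let $a(x,z)$ be $1$ or
$0$ according as $x$ and $z$ are adjacent in $\Gamma$ or not.

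\begin{lemma}\label{structure}
There are a copy $\Gamma$, a partition $V=K\cup S\cup L$, a set
$Z_0\subseteq K$, and a graph $D$ on $V$ with the following properties. Here a
\emph{class} consists of all vertices having a given trace on $Z_0$.
\begin{itemize}
\item[\rm(i)] $|K|=O(n(\log n)/\lambda)$. Vertices of $S$ lie in classes of
size at most $n^{\xi^2}$, and vertices of $L$ lie in larger classes.
\item[\rm(ii)] There are numbers $b(z,C)\in\{0,1\}$ such that for each class
$C$, each $x\in C\cap L$, and each $z\ne x$, we have $xz\in E(D)$ if and only
if $a(x,z)\ne b(z,C)$. When $z\in L$ and $C$ meets $L$, the number $b(z,C)$
depends only on $C$ and the class of $z$.
\item[\rm(iii)] Every edge of $D$ meets $L$, and $D$ has maximum degree at most
$\lambda^2$.
\item[\rm(iv)] Every component of $D[L]$ has a $D$-neighbor in $K$ or two
$D$-neighbors in $S$.
\end{itemize}
\end{lemma}
\begin{proof}
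In any copy, choose $Z_0$ to minimize $\lambda|Z_0|+\sum_C\log(|C|!)$, where
$C$ ranges over the classes. Comparison with the empty set gives
$|Z_0|\le n(\log n)/\lambda$. Comparison with $Z_0\cup\{z\}$ gives
\[
\sum_C\min\{|C\cap N(z)|,|C-N(z)|\}
\le\sum_C\log\binom{|C|}{|C\cap N(z)|}\le\lambda
\]
for every vertex $z$. Let $b(z,C)$ be a majority value of $a(x,z)$ over
$x\in C$. Call $x\in C$ an \emph{exception} for $z$ if $a(x,z)\ne b(z,C)$. Each
$z$ has at most $\lambda$ exceptions.

Put into $K$ the set $Z_0$ and the at most $n/\lambda$ vertices that are
exceptions for more than $\lambda^2$ vertices. Then add every class that
already has more than half its vertices in $K$. Divide the other vertices
between $S$ and $L$ as in (i).

Let $C$ and $C'$ be classes meeting $L$, and let $x\in C\cap L$. All but at
most $\lambda+\lambda^2$ vertices $z\in C'$ satisfy $b(z,C)=a(x,z)=b(x,C')$.
Since $|C'\cap L|>2(\lambda+\lambda^2)$, the number $b(x,C')$ is constant on
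$C\cap L$. By symmetry $b(z,C)$ is constant on $C'\cap L$, and the two
constants are equal. Hence (ii) consistently defines a graph $D$ whose edges
meet $L$. Its degrees are at most $\lambda^2$ in $L$ and at most $\lambda$
outside $L$.

To obtain (iv) we change the copy. Let $T$ be an $\ell$-subset of $L$ that lies
in one class and spans no edge of $D$. An alternative at $T$ has the same
classes, and we redefine $D$ using the same numbers $b$. By
Observation~\ref{alt}(b), $T$ still spans no edge of $D$, and each other vertex
keeps its number of $D$-neighbors in $T$. In particular, $T$ cannot consist of
isolated vertices of $D$. If the sets $N_D(x)$ for $x\in T$ are nonempty and
disjoint, then some new $D$-neighborhood of a vertex of $T$ meets two of them.
Otherwise they would merely be permuted, and the alternative would be
isomorphic to $\Gamma$.

Call a component $Q$ of $D[L]$ \emph{loose} if it has at most $\lambda$
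vertices, has at most one $D$-neighbor outside $L$, and is not an isolated
vertex of $D$. Let $Q^+$ be the subgraph of $D$ induced by $Q$ and that
neighbor, if any. Choose $x_Q\in V(Q)$ so that $Q^+-x_Q$ is connected.

At most $n^{1-\xi^2}$ classes meet $L$. Suppose that more than
$2\ell\lambda n^{1-\xi^2}$ components are loose. Then we can choose $\ell$ of
them whose vertices $x_Q$ lie in one class, such that either none has a
neighbor outside $L$ or they have $\ell$ distinct such neighbors. Pass to an
alternative at the set $T$ of these vertices $x_Q$. The $D$-degrees in $T$
become at most $\ell\lambda$, other degrees do not change, and some vertex of
$T$ has $D$-neighbors in two of the graphs $Q^+-x_Q$. In the first case, the
vertices of the chosen components now form at most $\ell-1$ components other
than isolated vertices. In the second case they form at most $\ell$ components,
since each meets $T$, and one of these has two neighbors outside $L$. In both
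cases the number of loose components decreases.

When this can no longer be repeated, only
$O(\lambda n^{1-\xi^2})+n/\lambda=O(n/\lambda)$ components of $D[L]$ have fewer
than two neighbors outside $L$. Transfer one vertex of each to $K$, and delete
the edges of $D$ that no longer meet $L$.
\end{proof}

Fix this structure. A vertex of $L$ is \emph{plain} if it has degree $2$ in
$D$. By (iv), the plain vertices induce a union of disjoint paths in $D$, the
\emph{plain paths}. Let $t_1$ be the number of other vertices of $L$, let $t_2$
be the number of plain paths, and let $t=t_1+t_2$. Let
$s=\max\{|S|,n/\sqrt\lambda\}$, and note that $|K|=o(s)$.

\begin{lemma}\label{aut}
If $X\subseteq V-K$, and every vertex of $L-X$ is joined by a path in $D-X$ to
a vertex outside $L$, then
$\log|\Aut(\Gamma-X)|\le(|K|+\xi^2|S|+4\xi^4t)\log n$.
\end{lemma}
\begin{proof}
The subgroup fixing $K$ pointwise has index at most $n^{|K|}$. It preserves the
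classes and hence also $D-X$. Within it, the subgroup fixing $S-X$ pointwise
has index at most $n^{\xi^2|S|}$.

To count the latter subgroup, take a spanning forest of $D-X$ whose roots are
the vertices outside $L$, and choose images from the roots outward. There are
at most $\lambda^2$ choices for each vertex, and only one if its parent is
plain. A vertex of $L$ whose parent is not plain is either not plain itself or
an end of a plain path. There are at most $2t$ such vertices, so the subgroup
has order at most $\lambda^{4t}$.
\end{proof}

\begin{lemma}\label{branch}
$t=O(s/\xi)$.
\end{lemma}
\begin{proof}
Suppose that $t\ge Ms/\xi$, where $M$ is a large constant depending on $\ell$.
Adding all edges within $V-L$ makes $D$ connected. By Theorem~\ref{leaves}, the
resulting graph has a spanning tree with at least $t_1/4-2s$ leaves in $L$. A
plain path containing no leaf lies in the tree together with both edges leaving
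it. Since the tree is acyclic, there are at most $t_1+2s$ such paths. Hence
there are also at least $t_2-t_1-2s$ leaves in $L$. Averaging the two bounds
with weights $8/9$ and $1/9$ gives at least $t/9-2s\ge t/10$ leaves in $L$.

For some $\alpha\in\{\xi^2,\xi\}$, at least $t/20$ of these leaves lie in
classes with sizes between $n^\alpha$ and $n^{\alpha/\xi}$. By greedy coloring,
the leaves in each such class split into at most $\lambda^4+1$ sets in which
the $D$-neighborhoods are pairwise disjoint. Cut these sets into groups of size
$g=\lfloor n^{\alpha/2}\rfloor$, discarding at most
$n^{1-\alpha}(\lambda^4+1)g=o(s)$ vertices. The union $X$ of the groups has
size at least $t/21\ge n/\sqrt\lambda$. Since $X$ consists of leaves,
Lemma~\ref{aut} applies. Together with $\binom nk\le(en/k)^k$, it gives
\begin{equation}\label{nu2}
\log\nu(X)=O\bigl((\xi^4+\xi^3/M)|X|\log n\bigr).
\end{equation}

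Take traces on $Z=V-X$. Since $Z_0\subseteq Z$, a trace determines a class $C$.
Its \emph{petal} is the set of $z\in Z$ where it differs from $b(z,C)$. The
petal of $x\in X$ in $\Gamma$ is $N_D(x)-X$, which is nonempty because $X$
consists of leaves. Hence no trace occurs more than $\lambda^2$ times in $X$.

Starting from $(\Gamma,X,0)$, we make $\lfloor\kappa\xi|X|/(6\ell)\rfloor$
moves, each with its active set inside a group. Such moves preserve the
classes. Throughout, $|X-R|\le\kappa\xi|X|/6$, blocks in $X-R$ have size at
most $n^{\alpha/\xi}$, and blocks in $R$ have size at most $\lambda^2$. By
Lemma~\ref{count},
\[
\log|\cF|\le\bigl(\kappa\alpha/6+O(\xi^3)\bigr)|X|\log n<\kappa|X|\log g.
\]
By Lemmas~\ref{hidden} and~\ref{move}(a), at each stage at least half of the
$\Omega(|X|g^{\ell-1})$ internal sets contain active sets.

In a move inside a group, the old petals are disjoint and nonempty, and the new
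petals partition their union. The new petals are not a permutation of the old,
so one of them meets two old petals. This new petal has at most $\ell\lambda^2$
vertices, and these have at most $\ell\lambda^4$ neighbors in the original
graph $D$. A given trace therefore arises in this way from at most
$(\ell\lambda^4)^2g^{\ell-2}$ internal sets. Hence the moves inside groups have
$\Omega(|X|g/\lambda^8)$ distinct new values, which is more than
$n^{\alpha/4}|X|$. As in Lemma~\ref{move}(b), one of these moves divides the
number of available profiles by at least $n^{\alpha/4}$. We make that move.

It follows from Lemma~\ref{count} that $\log\nu(X)=\Omega(\xi\alpha|X|\log n)$.
Since $\alpha\ge\xi^2$, this contradicts~\eqref{nu2} when $M$ is large and
$\xi$ is small.
\end{proof}

\begin{lemma}\label{Ssmall}
$|S|<n/\sqrt\lambda$.
\end{lemma}
\begin{proof}
Otherwise $s=|S|$. For each component of $D[L]$ with no neighbor in $K$, choose
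two of its neighbors in $S$ and join them. This defines a graph on $S$ with at
most $t=O(s/\xi)$ edges. By Tur\'an's theorem, it has an independent set $X_0$
of size $m=\Omega(\xi s)$. Lemma~\ref{aut} applies to every $X\subseteq X_0$,
so
\[
\log\nu(X)\le1+m\log(en/m)+(|K|+\xi^2s+4\xi^4t)\log n=O(\xi m\log n).
\]
Also $m\ge n^{1-\xi}$ and $|Z_0|\le|K|\le mn^{-\xi^5}$, and the classes meeting
$X_0$ have size at most $n^{\xi^2}$. This is forbidden by Lemma~\ref{distinct}.
\end{proof}

\begin{lemma}\label{Slarge}
$|S|\ge n/\sqrt\lambda$.
\end{lemma}
\begin{proof}
Otherwise, Lemma~\ref{branch} shows that $\tau=|K|+|S|+t+n^{1-\xi^2}$ is
$o(n/\log n)$. For a graph $F$, let $\rk F$ be the least rank over
$\mathbb F_2$ of a matrix that agrees off the diagonal with the adjacency
matrix of $F$. This function is subadditive under the symmetric difference
$\triangle$ of edge sets.

Let $P$ be a spanning path of the complete graph on $V$ that contains all plain
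paths. Among the plain vertices, adjacency in $\Gamma\triangle D$ depends only
on the classes, and $P$ differs from $D$ in at most $t_2$ edges. At most $\tau$
vertices are not plain. Hence $\rk(\Gamma\triangle P)=O(\tau)$. Passing to an
alternative changes this rank by at most $2\ell$, so both $G$ and $H$ have
paths of this kind. Fix one for each. Transporting it by an isomorphism gives
each copy $\Gamma'$ a spanning path $P'$ with
$\rk(\Gamma'\triangle P')=O(\tau)$. A given path arises in this way from at
most four copies.

Choose $k=\Omega(n)$ disjoint subpaths of the plain paths, each with $3\ell+2$
vertices. If the $i$th is $v_1,\dots,v_{3\ell+2}$, let
\[
T_i=\{v_3,v_6,\dots,v_{3\ell}\},\qquad B_i=\{v_3,v_4,\dots,v_{3\ell}\}.
\]
Let $U=V-\bigcup T_i$ and $U_0=V-\bigcup B_i$, and let $\Pi$ be the product of
the symmetric groups on the sets $B_i$. A \emph{change at $i$} replaces a copy
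with one that agrees with it outside $T_i$. Let $\cC$ be the set of copies
reachable from $\Gamma$ by changes.

We first show that $\cC$ meets only $2^{o(n)}$ orbits of $\Pi$. Let
$\Gamma'\in\cC$. Since $\Gamma'[U]=\Gamma[U]$, the graph $(P\triangle P')[U]$
has rank $O(\tau)$. Its degrees are bounded, and its rank is at least the size
of any induced matching, so it has $O(\tau)$ edges. Next consider the matrix
whose $(u,i)$-entry, for $u\in U$, is the parity of the number of edges of
$P\triangle P'$ from $u$ to $T_i$. By Observation~\ref{alt}(b), using
$\Gamma\triangle P\triangle\Gamma'\triangle P'$ instead gives the same matrix,
so its rank is $O(\tau)$. It has $O(1)$ nonzero entries in each row and column,
and hence $O(\tau)$ in all.

Thus for all but $O(\tau)$ indices $i$, each of the $2\ell$ vertices
$v_{3j\pm1}$ with $1\le j\le\ell$ keeps in $P'$ its $P$-neighbor in $U$ and has
its other $P'$-neighbor in $T_i$. This accounts for all edges of $P'$ at $T_i$.
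Since $P'$ has no cycle, it passes from $v_2$ through all of $B_i$ to
$v_{3\ell+1}$. Some element of $\Pi$ therefore carries $P'$ to a path differing
from $P$ in $O(\tau)$ edges. There are $n^{O(\tau)}=2^{o(n)}$ such paths, which
proves the claim.

The $i$th \emph{view} of a copy is its subgraph induced by $U_0\cup B_i$, and
its $i$th \emph{shape} is this view up to permutations of $B_i$. A change at
$i$ affects no other view. The list of shapes is constant on orbits of $\Pi$,
so only $2^{o(n)}$ lists occur in $\cC$. Also, only the identity permutation of
$B_i$ preserves the $i$th view of $\Gamma$. Indeed, such a permutation
preserves classes, since $Z_0\subseteq U_0$. It therefore preserves the path
$D[B_i\cup\{v_2\}]$ and fixes its end $v_2$.

For $I\subseteq[k]$, let $\cC(\Gamma',I)$ be the set of copies reachable from
$\Gamma'$ by changes at indices in $I$. Begin with $\Gamma'=\Gamma$ and
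$I=[k]$. Suppose that more than one list of shapes occurs in $\cC(\Gamma',I)$.
Then some member with the same list as $\Gamma'$ admits a change at some
$i\in I$ that alters its $i$th shape. One of the two copies involved has an
$i$th shape that appears in at most half of the lists. Replace $\Gamma'$ with
that copy and delete $i$ from $I$. This at least halves the number of lists,
and the shapes indexed by $I$ are still those of $\Gamma$. After $o(n)$ steps
only one list occurs, and $|I|=k-o(n)$.

To each member of $\cC(\Gamma',I)$ apply, for all $i\in I$, the unique
permutation of $B_i$ that makes its $i$th view equal to that of $\Gamma$. Let
$\cN$ be the resulting set of copies. An element of $\Pi$ carrying one member
of $\cN$ to another is trivial on $B_i$ for all $i\in I$. Hence
\[
|\cN|\le2^{o(n)}\bigl((3\ell)!\bigr)^{k-|I|}=2^{o(n)}.
\]

On the other hand, for $i\in I$, a member of $\cC(\Gamma',I)$ and an
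alternative to it at $T_i$ receive the same permutations outside $B_i$. Thus
every member of $\cN$ agrees outside $B_i$ with another member. We finish as in
the proof of Shearer's inequality~\cite{CGFS}. For a uniformly random member of
$\cN$, the adjacencies of the pairs meeting $B_i$ have entropy at least $1$,
given all other adjacencies. Order all pairs, and let $\eta(e)$ be the entropy
of the adjacency of $e$ given the earlier ones. Conditioning does not increase
entropy, so $\sum_{e\cap B_i\ne\varnothing}\eta(e)\ge1$ for each $i\in I$. A
pair meets at most two of the sets $B_i$, and hence
$\log|\cN|=\sum_e\eta(e)\ge|I|/2=\Omega(n)$, a contradiction.
\end{proof}

The conclusions of Lemmas~\ref{Ssmall} and~\ref{Slarge} cannot both hold. Thus
the graphs $G$ and $H$ do not exist when $n$ is sufficiently large in terms of
$\ell$, and Theorem~\ref{main} follows.

\end{document}
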